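\documentclass[12pt]{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Approximately convex sets of small diameter]
{On approximately convex sets of small diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional normed space. Dilworth, Howard and Roberts
found approximately convex sets in $X$ which have diameter
$O(\sqrt n(\log n)^2)$ and lie at Hausdorff distance at least
$\log_2n-\varepsilon$ from their convex hulls. We give a short proof from
first principles, which lowers the diameter to $O(\sqrt n\log n)$. The
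theorem of Bourgain and Szarek on which the original argument rests is
proved along the way, using the linearity of a determinant in one row.
The same authors renormed $\ell_1$ to obtain approximately convex sets whose
distance from their convex hulls equals their diameter. We write down such
sets, of every diameter, for the usual norm of $\ell_1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

For a nonempty subset $A$ of a real normed space $X$, write $d(x,A)$ for the
distance from $x$ to $A$, and $\Co(A)$ for the convex hull of $A$.

\begin{definition}
We call $A$ \textit{approximately convex} if $d(x,A)\le1$ whenever $x$ lies
on a line segment with both endpoints in $A$.
\end{definition}

Such a set may still be far from convex, in the sense that the Hausdorff
distance
$$\mathcal H(A,\Co(A))=\sup\{d(x,A):x\in\Co(A)\}$$
is large. In dimension $n$ this distance never exceeds
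$\lceil\log_2(n+1)\rceil$ (see \cite[Thm.\ 3.1]{DHR}). The main theorem of
Dilworth, Howard and Roberts \cite{DHR} shows that sets of quite modest
diameter come close to this bound.

\begin{theoremA}\cite[Thm.\ 4.6]{DHR}
There is an absolute constant $K$ with the following property. If
$0<\varepsilon<6$ and $n$ is large enough, then each $n$-dimensional normed
space has an approximately convex subset $A$ with
$$\mathcal H(A,\Co(A))\ge\log_2n-\varepsilon\quad\text{and}\quad
\diam(A)\le K\varepsilon^{-3}\sqrt n\,(\log_2n)^2.$$
\end{theoremA}

A second theorem, which they regard as the deepest in their paper, concerns
equality in the obvious bound $\mathcal H(A,\Co(A))\le\diam(A)$.

\begin{theoremB}\cite[Thm.\ 7.1]{DHR}
For each $M>0$, some Banach space isomorphic to $\ell_1$ has an approximately
convex subset $A$, contained in the ball of radius $M$ about the origin, for
which $\mathcal H(A,\Co(A))=\diam(A)=2M$.
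\end{theoremB}

Our purpose is to give simple proofs of both theorems, each in a stronger
form. Only calculus and linear algebra are needed, and none of the papers
cited is used in the proofs.

The proof of Theorem~A in \cite{DHR} has two parts: an analysis of the graph
of the Shannon entropy over a large simplex, and an appeal to the
proportional Dvoretzky--Rogers theorem of Bourgain and Szarek \cite{BS}, which
supplies the simplex. Most of the difficulty lies in the latter theorem.
The proofs of it by Szarek and Talagrand \cite{ST} and by Giannopoulos
\cite{Gi} use the Sauer--Shelah lemma and Grothendieck factorization. The
simplest earlier proof known to us is that of Youssef \cite{Yo}, who applies
the barrier method of Spielman and Srivastava \cite{SS} to John's
decomposition of the identity. The Spielman--Srivastava estimate can also be
reached through interlacing families of polynomials \cite{MSS}.

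We retain from \cite{DHR} the idea of raising an entropy function over a
simplex, and we simplify both parts. In Section~\ref{sec: functions} the
Shannon entropy is replaced by $-\log_2\sum p_i^2$. This function depends only
on the Euclidean distance from the barycenter, so its graph requires almost no
analysis. In Section~\ref{sec: DR} we prove the Bourgain--Szarek estimate by a
single pass down the diagonal of a Gram matrix, in which each entry is either
lowered by a fixed amount or deleted together with its row and column.
Section~\ref{sec: diameter} combines the two to give Theorem~A for
\textit{every} $n\ge2$, with diameter at most
$310\,\varepsilon^{-3/2}\sqrt n\log_2n$.

Section~\ref{sec: worst}, which does not depend on Sections~\ref{sec: DR}
and~\ref{sec: diameter}, deals with Theorem~B. In \cite{DHR} a new norm is
built for each $M$ on a space indexed by binary trees, and suitable
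functionals are constructed by recursion. We show that the usual norm of
$\ell_1$ serves for all $M$, and that $A$ can be given by a one-line formula.

As for notation, $B_X$ is the closed unit ball of $X$, the $e_i$ are the
coordinate unit vectors, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the usual norms
on sequences. The set of finitely supported sequences $p=(p_i)_{i\ge1}$ with
$p_i\ge0$ and $\sum p_i=1$ is denoted $\Delta$, and $\Delta_{k-1}$ is the
simplex of those supported in $\{1,\dots,k\}$. We put $\phi(t)=t\log_2(1/t)$.
Since $\phi$ is concave,
\begin{equation}\label{eq: binary}
\phi(t)+\phi(1-t)\le2\phi(1/2)=1\qquad(0<t<1).
\end{equation}

\section{An approximately convex function}\label{sec: functions}

The \textit{R\'enyi entropy of order two} \cite{Re} is the function
$$h(p)=-\log_2\|p\|_2^2\qquad(p\in\Delta).$$
It vanishes at each vertex $e_i$. For $p\in\Delta_{k-1}$ we have
\begin{equation}\label{eq: variance}
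\|p\|_2^2=\frac1k+\sum_{i=1}^k\Big(p_i-\frac1k\Big)^2,
\end{equation}
and in particular $0\le h(p)\le\log_2k$.

\begin{lem}\label{lem: h}
If $p,q\in\Delta$ and $0\le t\le1$, then
$$h(tp+(1-t)q)\le th(p)+(1-t)h(q)+1.$$
\end{lem}
\begin{proof}
We may take $0<t<1$. Discarding the non-negative cross term, and then using
the weighted arithmetic-geometric mean inequality, we get
\begin{align*}
\|tp+(1-t)q\|_2^2&\ge t^2\|p\|_2^2+(1-t)^2\|q\|_2^2\\
&\ge\big(t\|p\|_2^2\big)^t\big((1-t)\|q\|_2^2\big)^{1-t}.
\end{align*}
Now apply $-\log_2$ and use \eqref{eq: binary}.
\end{proof}

\section{The proportional Dvoretzky--Rogers theorem}\label{sec: DR}

Let $X$ be an $n$-dimensional normed space. Among the ellipsoids centered at
the origin which contain $B_X$, choose one of least volume, and let $|\cdot|$
be the Euclidean norm having it as unit ball. Thus $|x|\le\|x\|$.
Orthogonality and Gram matrices in $X$ will refer to $|\cdot|$. The first
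lemma is the classical one of Dvoretzky and Rogers \cite{DR}, and we include
the standard proof.

\begin{lem}\label{lem: DR}
Any $n-r$ linearly independent vectors in $B_X$ can be extended to $n$
vectors in $B_X$ in such a way that the Gram determinant is multiplied by at
least $r!/n^r$.
\end{lem}
\begin{proof}
Suppose that $n-j$ independent vectors have been chosen, and let $P$ be the
orthogonal projection, of rank $j$, onto their orthogonal complement.
Adjoining $x$ multiplies the Gram determinant by $|Px|^2$, so it is enough to
show that $c=\max_{x\in B_X}|Px|^2$ is at least $j/n$. For $s>0$ the ellipsoid
$$\{x:|x|^2+s|Px|^2\le1+sc\}$$
contains $B_X$. Comparing volumes gives $(1+sc)^n\ge(1+s)^j$, and comparing
derivatives at $s=0$ gives $nc\ge j$.
\end{proof}

The next lemma is the key step. Here $G_\sigma$ is the principal submatrix of
$G$ indexed by $\sigma$. The empty matrix counts as positive definite, with
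determinant $1$.

\begin{lem}\label{lem: select}
Let $G$ be a positive definite $n\times n$ matrix, let $b>0$, and let
$0<\delta<1$. There is a set $\sigma\subseteq\{1,\dots,n\}$, of cardinality $k$
say, such that $G_\sigma-bI$ is positive definite and
$$\det(G_\sigma-bI)\ge(1-\delta)^k(\delta/b)^{n-k}\det G.$$
\end{lem}
\begin{proof}
Start with $H=G$ and treat the indices $i=1,\dots,n$ in turn, letting rows and
columns keep their original labels. Form $H'$ from $H$ by subtracting $b$ from
the $(i,i)$ entry, and $H''$ by deleting row and column $i$. By linearity in
row $i$,
\begin{equation}\label{eq: split}
\det H=\det H'+b\det H''.
\end{equation}
If $\det H'\ge(1-\delta)\det H$, replace $H$ by $H'$. Otherwise
$\det H''\ge(\delta/b)\det H$, and we replace $H$ by $H''$.

The matrix stays positive definite. This is clear for the principal submatrix
$H''$. When $H'$ is chosen it follows from Sylvester's criterion with $i$
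listed last, since $H''$ is positive definite and $\det H'>0$. At the end
$H=G_\sigma-bI$, where $\sigma$ is the set of surviving indices, and
multiplying the $n$ inequalities gives the estimate.
\end{proof}

\begin{prop}\label{prop: BS}
Let $0<\delta<1$. There exist $k>(1-\delta)n$ and $x_1,\dots,x_k\in B_X$ such
that
\begin{equation}\label{eq: BS}
\Big\|\sum_{i=1}^ka_ix_i\Big\|\ge\frac{\delta}{e}\,\|a\|_2
\qquad(a\in\mathbb R^k).
\end{equation}
\end{prop}
\begin{proof}
Choose $x_1,\dots,x_n\in B_X$ whose Gram matrix $G$ has the largest possible
determinant. Then $G$ is positive definite. Take $\sigma$ and $k$ from
Lemma~\ref{lem: select} with $b=(\delta/e)^2$. Since $G_\sigma-bI$ is positive
definite and $\|\cdot\|\ge|\cdot|$, the vectors $(x_i)_{i\in\sigma}$, once
renumbered, satisfy \eqref{eq: BS}.

Suppose that $r=n-k\ge\delta n$, so that
$r!/n^r\ge(r/(en))^r\ge(\delta/e)^r$. By the maximality of $\det G$ and the
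two lemmas,
$$\det G\ge\Big(\frac\delta e\Big)^r\det G_\sigma
\ge\Big(\frac\delta e\Big)^r\det(G_\sigma-bI)
\ge e^r(1-\delta)^k\det G.$$
This is impossible, because $\ln u<u-1$ for $u>1$, and hence
$$k\ln\frac1{1-\delta}\le(1-\delta)n\ln\frac1{1-\delta}<\delta n\le r.$$
Therefore $k>(1-\delta)n$.
\end{proof}

\begin{rem}
The proposition itself is known. It goes back to \cite{BS}, a constant of
order $\delta$ was obtained in \cite{Gi}, and \cite{Yo} has a somewhat better
numerical constant. Starting from vectors of maximal volume is also a familiar
device. Naor and Youssef \cite{NY} use it for restricted invertibility, ahead
of an iterated Sauer--Shelah argument, and determinant maximization appears in
recent work on the Banach--Mazur distance to the cube \cite{FNY,Fr}. What we
have not seen elsewhere is Lemma~\ref{lem: select}. It was suggested by the
usual induction for the Sauer--Shelah lemma and by Vershynin's version of that
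lemma for the volume of a convex body \cite{Ve}, with \eqref{eq: split} in the
role of the inductive step.
\end{rem}

\section{Diameter in finite-dimensional spaces}\label{sec: diameter}

We can now prove the main result. It contains Theorem~A, since
$\varepsilon^{-3/2}\le6^{3/2}\varepsilon^{-3}$ and $\log_2n\ge1$.

\begin{thm}\label{thm: main}
Let $0<\varepsilon<6$ and $n\ge2$. Every $n$-dimensional normed space $X$ has
an approximately convex subset $A$ with
$$\mathcal H(A,\Co(A))\ge\log_2n-\varepsilon\quad\text{and}\quad
\diam(A)\le310\,\varepsilon^{-3/2}\sqrt n\,\log_2n.$$
\end{thm}
\begin{proof}
Put $\delta=\varepsilon/9$, $L=\log_2n$ and $M=2e\delta^{-3/2}\sqrt n\,L$.
Since $\delta<2/3<\ln2$, we have
\begin{equation}\label{eq: delta}
\frac{1+\delta}{1-\delta}\le1+6\delta=1+\frac{2\varepsilon}3\le2^\varepsilon.
\end{equation}
Take $x_1,\dots,x_k$ from Proposition~\ref{prop: BS}, and consider the affine
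map
$$z(p)=M\sum_{i=1}^k\Big(p_i-\frac1k\Big)x_i\qquad(p\in\Delta_{k-1}).$$
The coefficients sum to zero, so the range of $z$ lies in a subspace of
dimension $k-1<n$. Choose a linear functional $F$ of norm one vanishing on
this subspace, and a unit vector $v\in X$ with $F(v)=1$. Define
$$A=\{z(p)+sv:\ p\in\Delta_{k-1},\ h(p)\le s\le L\}.$$

By Lemma~\ref{lem: h}, a convex combination of two points of $A$ has the form
$z(p)+sv$ with $h(p)-1\le s\le L$. As $h(p)\le L$, raising $s$ to
$\max(s,h(p))$ brings this point into $A$, and moves it by at most $1$. So $A$
is approximately convex.

The points $z(e_1),\dots,z(e_k)$ belong to $A$ and have average $0$, so
$0\in\Co(A)$. To estimate $d(0,A)$, let $y=z(p)+sv$ with $h(p)\le s\le L$.
If $\|p\|_2^2\le(1+\delta)/k$, then by \eqref{eq: delta}
$$\|y\|\ge F(y)=s\ge h(p)\ge\log_2\frac{(1-\delta)n}{1+\delta}
\ge L-\varepsilon.$$
If not, then $\sum_{i=1}^k(p_i-1/k)^2\ge\delta/n$ by \eqref{eq: variance}, and
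\eqref{eq: BS} gives
$$\|y\|\ge\|z(p)\|-L\ge M\,\frac\delta e\sqrt{\frac\delta n}-L=L.$$
Hence $\mathcal H(A,\Co(A))\ge d(0,A)\ge L-\varepsilon$. Lastly, since the
$x_i$ lie in $B_X$,
$$\diam(A)\le2M+L=\big(108e\,\varepsilon^{-3/2}\sqrt n+1\big)L,$$
and the stated bound follows from $108e+6^{3/2}<310$.
\end{proof}

\begin{rem}
For $\varepsilon\le1$, a diameter of order at least $\sqrt n$ is necessary in
Euclidean space \cite[Thm.\ 5.3]{DHR}. So, for fixed $\varepsilon\le1$,
Theorem~\ref{thm: main} is optimal up to one factor of $\log n$.
\end{rem}

\section{Sets in $\ell_1$ with $\diam(A)=\mathcal H(A,\Co(A))$}
\label{sec: worst}

Here we prove Theorem~B without changing the norm of $\ell_1$.

\begin{thm}\label{thm: worst}
For each $M>0$ there is an approximately convex set
$A\subseteq\{x\in\ell_1:\|x\|_1=M\}$ with
$\mathcal H(A,\Co(A))=\diam(A)=2M$.
\end{thm}

The plan is to map $\Delta$ into $\ell_1$ in an approximately affine way which
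erases all small coordinates. For $0\le s\le1$, put
$$w(s)=\max(0,\,2M+\log_2s)\quad\text{and}\quad\psi(s)=s\,w(s),$$
where $w(0)=0$. Then $0\le\psi(s)\le2Ms$, $\psi(1)=2M$, and $\psi(s)=0$ for
$s\le4^{-M}$.

\begin{lem}\label{lem: psi}
If $a,b\in[0,1]$ and $0<t<1$, then
$$0\le t\psi(a)+(1-t)\psi(b)-\psi(ta+(1-t)b)\le\phi(t)a+\phi(1-t)b.$$
\end{lem}
\begin{proof}
The first inequality holds because $\psi$ is the maximum of the convex
functions $0$ and $2Ms+s\log_2s$. For the second, note that $w$ is
non-decreasing and that $w(ta)\ge w(a)-\log_2(1/t)$. Hence
\begin{align*}
\psi(ta+(1-t)b)&\ge ta\,w(ta)+(1-t)b\,w((1-t)b)\\
&\ge t\psi(a)-\phi(t)a+(1-t)\psi(b)-\phi(1-t)b.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: worst}]
Index the coordinates of $\ell_1$ by $0,1,2,\dots$, and let $A=\Phi(\Delta)$,
where
$$\Phi(p)=Me_0+\sum_{i\ge1}\psi(p_i)\,\frac{e_i-e_0}2.$$
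Since $\sum\psi(p_i)\le2M$, the coordinates of $\Phi(p)$ are non-negative, and
their sum is $M$. Thus $\|\Phi(p)\|_1=M$, and
$$\mathcal H(A,\Co(A))\le\diam(A)\le2M.$$
Each $(e_i-e_0)/2$ is a unit vector, so Lemma~\ref{lem: psi} and
\eqref{eq: binary} give, for $p,q\in\Delta$ and $0<t<1$,
\begin{multline*}
\|t\Phi(p)+(1-t)\Phi(q)-\Phi(tp+(1-t)q)\|_1\\
\le\sum_{i\ge1}\big(\phi(t)p_i+\phi(1-t)q_i\big)\le1.
\end{multline*}
So $A$ is approximately convex.

For $i\ge1$ we have $\Phi(e_i)=Me_i$, and so $u=(M/N)\sum_{i=1}^Ne_i$ lies in
$\Co(A)$ for every $N$. At most $4^M$ coordinates of any $p\in\Delta$ exceed
$4^{-M}$. Hence each $y\in A$ has $y_i\ne0$ for at most $4^M$ indices $i\ge1$,
and
$$\|u-y\|_1=2M-2\sum_{i=1}^N\min(u_i,y_i)\ge2M\Big(1-\frac{4^M}N\Big).$$
Letting $N\to\infty$, we obtain $\mathcal H(A,\Co(A))\ge2M$.
\end{proof}

\begin{rem}
The same sets exist in every space containing $\ell_1$ isometrically. This
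includes $L_1(0,1)$, as well as the space $C[0,1]$ treated in \cite{DHR}.
\end{rem}

\begin{rem}
Lemma~\ref{lem: psi} is a truncated form of the entropy inequality in
\cite[Lemma~2.5]{DHR}, and long averages of basis vectors serve as test points
in \cite[\S7]{DHR} too. Multiplying each coordinate by a Lipschitz function of
its logarithm is the device of Kalton and Peck \cite{KP} (cf.\ also Ribe
\cite{Ri}). For the connection between such maps and approximate convexity,
see \cite{CCP}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS} J. Bourgain and S. J. Szarek, \textit{The Banach--Mazur distance
to the cube and the Dvoretzky--Rogers factorization}, Israel J. Math.
\textbf{62} (1988), 169--180.

\bibitem{CCP} F. Cabello S\'anchez, J. M. F. Castillo and P. L. Papini,
\textit{Seven views on approximate convexity and the geometry of $K$-spaces},
arXiv:math/0505291.

\bibitem{DHR} S. J. Dilworth, R. Howard and J. W. Roberts, \textit{On the size
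of approximately convex sets in normed spaces}, Studia Math. \textbf{140}
(2000), 213--241. Numbering as in arXiv:math/9908086.

\bibitem{DR} A. Dvoretzky and C. A. Rogers, \textit{Absolute and unconditional
convergence in normed linear spaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{36}
(1950), 192--197.

\bibitem{Fr} O. Friedland, \textit{Variational sparsification, functional
Helly theorems, and distance to the cube}, arXiv:2610.36917.

\bibitem{FNY} O. Friedland, A. Naor and P. Youssef, \textit{On the
Banach--Mazur radius of $\ell_\infty^n$}, arXiv:2608.21112.

\bibitem{Gi} A. A. Giannopoulos, \textit{A proportional Dvoretzky--Rogers
factorization result}, Proc. Amer. Math. Soc. \textbf{124} (1996), 233--241.

\bibitem{KP} N. J. Kalton and N. T. Peck, \textit{Twisted sums of sequence
spaces and the three space problem}, Trans. Amer. Math. Soc. \textbf{255}
(1979), 1--30.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava,
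\textit{Interlacing families III: sharper restricted invertibility estimates},
arXiv:1712.07766.

\bibitem{NY} A. Naor and P. Youssef, \textit{Restricted invertibility
revisited}, arXiv:1601.00948.

\bibitem{Re} A. R\'enyi, \textit{On measures of entropy and information},
Proc. Fourth Berkeley Sympos. Math. Statist. Probab., Vol.~I, 1961, 547--561.

\bibitem{Ri} M. Ribe, \textit{Examples for the nonlocally convex three space
problem}, Proc. Amer. Math. Soc. \textbf{73} (1979), 351--355.

\bibitem{SS} D. A. Spielman and N. Srivastava, \textit{An elementary proof of
the restricted invertibility theorem}, Israel J. Math. \textbf{190} (2012),
83--91.

\bibitem{ST} S. J. Szarek and M. Talagrand, \textit{An ``isomorphic'' version
of the Sauer--Shelah lemma and the Banach--Mazur distance to the cube},
Lecture Notes in Math. \textbf{1376}, Springer, 1989, 105--112.

\bibitem{Ve} R. Vershynin, \textit{Integer cells in convex sets},
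arXiv:math/0403278.

\bibitem{Yo} P. Youssef, \textit{Restricted invertibility and the
Banach--Mazur distance to the cube}, Mathematika \textbf{60} (2014), 201--218;
arXiv:1206.0654.

\end{thebibliography}
\end{document}
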